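# One-loop double copy for massive fermions at all multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that one-loop QCD amplitudes with any number of external gluons, with or without an external pair of massive quarks, have color-dual representations. So do all one-loop amplitudes with four or five partons. The propagators are ordinary Feynman propagators, the Jacobi-like relations hold off shell, and the numerators are polynomial in the loop momentum. Their only poles are linear in the external Mandelstam invariants and are nonsingular at generic four-dimensional kinematics. Some poles are unavoidable, since local dimension-independent numerators are known not to exist for six gluons. The proof is a finite algorithm that needs no ansatz.

## 1 Introduction

A one-loop gauge-theory amplitude is fixed by products of on-shell trees, up to tadpoles and bubbles on external legs [1,2]. This is far less data than its Feynman diagrams carry. The duality between color and kinematics [3,4] asks that these data be stored in cubic graphs whose numerators obey the same linear relations as their color factors. A few basis graphs then determine the integrand, and replacing color by a second set of numerators gives a gravity integrand. At loop level, the existence of such numerators has usually been decided one amplitude at a time, by fitting an ansatz to cuts.

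The tree-level duality for QCD with massive quarks was developed in refs. [5–7]. Carrasco and Seifi [8] took it to one loop at four points, for four external quarks and for four gluons coupled to a quark loop. Massive scalars had been treated through five points [9]. In pure Yang-Mills theory, local one-loop numerators are known at four points [10] and five points [11].

Results at all multiplicity have needed special helicities [12,13] or propagators linear in the loop momentum [14,15]. With ordinary propagators, the forward-limit construction of ref. [11] assumes a cyclic symmetry that it leaves unproved. Ref. [16] derives consistency conditions and solves them for up to three gluons. Recently Sung [17] showed that the six-gluon amplitude has no local, dimension-independent color-dual numerators, and left open which relaxation would suffice.

We show that it suffices to allow poles in external invariants. Let $s_{ij}=2k_i\cdot k_j$, except that $s_{ij}=(k_i+k_j)^2$ when $i$ and $j$ are the ends of one quark line.

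> **Main result.** Take any gauge group and any number of Dirac flavors of arbitrary mass. Consider a one-loop amplitude with $n\ge4$ external partons, consisting of
>
> (i) $n$ gluons, or
>
> (ii) one quark pair and $n-2$ gluons, or
>
> (iii) two quark pairs and at most one gluon.
>
> Its cubic graphs can be given numerators that satisfy all Jacobi-like relations and graph symmetries off shell, and that reproduce all $D$-dimensional unitarity cuts. The numerators are polynomials in the momenta, polarizations, spinors and masses, divided by products of factors
> $$\Delta=\sum_{i<j\in B}\lambda_{ij}\,s_{ij}.\tag{1.1}$$
> Here $B$ is a set of at most $n-2$ external legs, and the $\lambda_{ij}$ are nonnegative rational numbers, not all zero.

As in ref. [8], we set aside tadpoles and bubbles on external legs. For massless quarks these vanish in dimensional regularization, and the full amplitude is reproduced. Case (iii) includes the five-point amplitude that ref. [8] proposed as a next target.

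We match cuts in turn, as in the method of maximal cuts [18]. The difficulty is to repair one cut without spoiling the Jacobi-like relations or the cuts already matched. Our new ingredient is a sum of Kawai-Lewellen-Tye (KLT) kernels, weighted by a polynomial partition of unity, which always does this. Inverting a cut corner by corner was used for $\mathcal N=4$ super-Yang-Mills in ref. [19]. Like ref. [20] at two loops, we allow more powers of loop momentum than Feynman rules produce.

Section 2 reviews the known results we need. Section 3 sets up functional numerators and states what is required of each tree in a cut. We meet that requirement in Section 4, build the one-loop integrands in Section 5, and conclude in Section 6.

## 2 Review

### 2.1 Color-kinematics duality at one loop

Up to an overall constant, we write the amplitude as
$$\mathcal A=\frac12\sum_\Gamma\int\frac{d^D\ell}{(2\pi)^D}\,\frac{c_\Gamma\,n_\Gamma(\ell)}{d_\Gamma}.\tag{2.1}$$
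The sum is over cubic QCD graphs with a chosen direction around the loop, omitting tadpoles and external bubbles. The denominator $d_\Gamma$ is the product of inverse propagators. The factor $\frac12$ compensates for the choice of direction and supplies the symmetry factor of gluon bubbles.

Following refs. [5,8], we take quark vertices to be antisymmetric, like gluon vertices. The Jacobi identity and the commutation relation then have the same three-term form. There is one such Jacobi-like relation for each internal edge whose four neighbors are four gluons, or a quark pair and two gluons. Numerators are color-dual if they share this antisymmetry and these relations for arbitrary $\ell$.

We give each external quark line, and any closed quark loop, its own flavor. Identical flavors are recovered by equating masses and adding the possible pairings with their Fermi signs.

### 2.2 Unitarity cuts

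A *cut* $F$ puts $r\ge2$ loop edges on shell. It is specified by the particles on those edges and by the cyclic sequence $B_1,\dots,B_r$ of sets of external legs between them. We require $|B_a|\le n-2$, so the omitted graphs never contribute. A cut *refines* $F$ if it is obtained by cutting further edges.

Each set $B$, together with its two cut legs, forms a tree that we call a *corner*. We write $b=|B|$. In a graph of the corner, the path from the incoming to the outgoing cut leg is the *spine*. An internal spine edge is labeled by the set $T\subset B$ of legs that join the spine before it. Its inverse propagator is $Y_T$.

Take all external momenta incoming. Masses can be viewed as momenta $\pm m_f$ in one extra dimension for each flavor, so the massless formulas apply:
$$s_T=\sum_{i<j\in T}s_{ij},\qquad Y_T=\sum_{i\in T}x_i+s_T,\qquad Y_B=0.\tag{2.2}$$
Here $s_T$ is the inverse propagator of an edge off the spine. The variable $x_i$ is $2p\cdot k_i$ plus a mass-dependent constant, with $p$ the incoming cut momentum.

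We keep $D$ generic and use no Gram or Fierz identities. Every expression is expanded in independent polarization and spinor structures, and our arguments apply to each coefficient. The invariants $\ell^2,\ell\cdot k_1,\dots,\ell\cdot k_{n-1}$ are independent variables. *Polynomial* will mean polynomial in these variables, with denominators (1.1) allowed in the coefficients. Each $s_T$ is of the form (1.1).

The cut inverse propagators are independent affine functions of these variables. On the cut, the $x_i$ are constrained only by $Y_B=0$ in each corner. No two uncut $Y$'s are proportional. The only candidates would be complementary sets, and for these
$$Y_T+Y_{B\setminus T}=-\sum_{i\in T,\ j\in B\setminus T}s_{ij}\neq0.\tag{2.3}$$

Let $\mathcal C_B$ be the span of the color factors of a corner, subject only to antisymmetry and the Jacobi-like relations. For any polynomial numerators, define
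$$C_F[n]=\sum_{\Gamma=(\Gamma_1,\dots,\Gamma_r)}\frac{c_{\Gamma_1}\otimes\cdots\otimes c_{\Gamma_r}}{d_{\Gamma_1}\cdots d_{\Gamma_r}}\;n_\Gamma\big|_{\rm cut}.\tag{2.4}$$
Its only poles in the loop variables are simple poles at $Y_T=0$, with
$$\operatorname*{Res}_{Y_T=0}C_F[n]=C_{F\cup T}[n].\tag{2.5}$$
On the right the edge $T$ is also cut, and the color factors of the two new corners are glued along it.

The Feynman-gauge integrand has the form (2.1) once quartic vertices are split and ghost loops are assigned to gluon-loop graphs. Its cuts therefore obey (2.5). By unitarity they are sums over physical states,
$$C_F^{\rm QCD}=\sum_{\rm states}\mathcal A^{\rm tree}_{B_1}\otimes\cdots\otimes\mathcal A^{\rm tree}_{B_r},\tag{2.6}$$
with the usual fermion signs. Our goal is $C_F[n]=C_F^{\rm QCD}$ for every $F$.

To see that this is enough, collect the difference of the two integrands by loop propagators. A term with the most propagators has a numerator that vanishes on its own cut. That numerator is a polynomial combination of the cut inverse propagators, so one propagator cancels in each piece. Repeating this leaves only tadpoles and external bubbles.

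### 2.3 Tree-level relations

Draw a corner graph $\Gamma$ as a sequence of rooted binary trees attached to one side of the spine. Replace each tree by its nested commutator and multiply these in order. The result is a sum over orderings, or words, $\sigma$ of $B$, with coefficients $\langle\Gamma,\sigma\rangle$. For example, $[1,2]\,3=123-213$.

These coefficients respect the Jacobi-like relations. Hence any $R\in\mathcal C_B$ has well-defined ordered components $R(\alpha)$, obtained by replacing $c_\Gamma$ with $\langle\Gamma,\alpha\rangle$. Define
$$M_\sigma=\sum_\Gamma\frac{c_\Gamma\langle\Gamma,\sigma\rangle}{d_\Gamma},\qquad m(\alpha|\sigma)=M_\sigma(\alpha),\tag{2.7}$$
summing over the QCD graphs of the corner.

A *prefix* of a word is the set of its first $j$ letters, with $0<j<b$. A graph contributes to $m(\alpha|\sigma)$ only if each of its spine edges is a prefix of both $\alpha$ and $\sigma$.

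We also need the sum over all single rooted binary trees on $B$,
$$\beta_B(\alpha|\sigma)=\sum_{\Gamma}\frac{\langle\Gamma,\alpha\rangle\langle\Gamma,\sigma\rangle}{\prod_e s_e}.\tag{2.8}$$
The product is over all edges other than leaves, including the root. For one letter, $\beta=1$.

We use three published facts.

**(T1)** For a corner with at most two quark lines, the $M_\sigma$ span a space $\mathcal V_B$ of dimension $(b-1)!$ over the rational functions of the invariants. The color-dressed QCD tree lies in $\mathcal V_B$ for all physical states. These are eqs. (1.4) and (3.8) of Brown and Naculich [7], who call the $M_\sigma$ dual partial amplitudes; see also refs. [5,6]. Orderings with non-adjacent cut legs reduce to the $M_\sigma$ by Kleiss-Kuijf relations.

**(T2)** If $\Gamma$ is a single rooted tree, the sum of $\langle\Gamma,\sigma\rangle$ over all shuffles $\sigma$ of two nonempty words vanishes [21].

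**(T3)** Fix a letter $1\in B$. The $(b-1)!\times(b-1)!$ matrix $\beta_B(1\rho|1\tau)$ is inverted by the KLT matrix [22,23]
$$S(\rho|\tau)=\prod_{j\ne1}\Big(s_{1j}+\sum_{i\text{ before }j\text{ in both }\rho,\tau}s_{ij}\Big).\tag{2.9}$$

## 3 Functional numerators and conventions

### 3.1 Basis graphs

Our basis graphs are $n$-gons. Each is a cyclic ordering of the legs, together with a flavor charge on every edge that is conserved at the vertices. An edge is *physical* if it carries no flavor or one unit of a single flavor. We admit $n$-gons with unphysical edges for bookkeeping, although they do not appear in (2.1).

Assign an arbitrary polynomial $N_\sigma$ to each $n$-gon $\sigma$. Given a one-loop graph $\Gamma$, open its loop at one edge and expand it into words as in Section 2.3. Close each word again, keeping the momentum and charge of that edge, and set
$$n_\Gamma=\sum_\sigma\langle\Gamma,\sigma\rangle N_\sigma.\tag{3.1}$$
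The choice of edge is immaterial, because every loop edge of $\Gamma$ survives unchanged in every term. Flipping a vertex is defined to give a minus sign.

All Jacobi-like relations now hold off shell. Inside an attached tree they are the Jacobi identity for commutators. On the loop they are the identity $XY-YX=[X,Y]$. Symmetry under reversal of the loop direction is imposed in Section 5.4.

The cuts of (3.1) are
$$C_F[n]=\sum_{\sigma_1,\dots,\sigma_r}N_{\sigma_1\cdots\sigma_r}\big|_{\rm cut}\;M_{\sigma_1}\otimes\cdots\otimes M_{\sigma_r},\tag{3.2}$$
where $\sigma_a$ runs over orderings of $B_a$. Since the legs are labeled, distinct terms involve distinct $n$-gons.

### 3.2 Corners and their kernels

In cases (i) and (ii) a corner contains at most two external quarks. In case (iii) it has $b\le3$. So it has at most two quark lines, and is of one of four types.

| Type | Quark lines | Spine edges |
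|---|---|---|
| Plain | At most one | Every nonempty proper $T\subset B$ |
| Through | One joins the cut legs; the other has both ends in $B$ | $T$ contains both ends or neither |
| Exchange | The incoming cut leg joins $q\in B$; the outgoing one joins $q'\in B$ | Quark edges: $T$ contains both of $q,q'$ or neither. Gluon edges: $q\in T$, $q'\notin T$ |
| Mixed | One cut leg is a gluon; the other joins $q\in B=\{q,Q,\bar Q\}$ | Listed in Section 4.6 |

In each type, a prefix that is not a possible spine edge carries two units of flavor, so it is unphysical.

Let $\mathcal T$ be the set of possible spine edges of a corner, leaving out the gluon edges if it is an exchange corner. Define
$$P_\sigma=\prod_{T\in\mathcal T,\ T\text{ a prefix of }\sigma}Y_T.\tag{3.3}$$

A *kernel* for the corner is a polynomial matrix $L(\sigma|\alpha)$ such that
$$R=\sum_\sigma P_\sigma\,(LR)(\sigma)\,M_\sigma\qquad\text{for all }R\in\mathcal V_B,\tag{3.4}$$
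where $(LR)(\sigma)=\sum_\alpha L(\sigma|\alpha)R(\alpha)$. For an exchange corner we also require, for each gluon edge $T$,
$$L\big|_{Y_T=0}\ \text{ annihilates }\ \mathcal V_T\cdot\mathcal V_{B\setminus T}.\tag{3.5}$$
The dot denotes gluing along $T$.

Thus a kernel writes a tree in color-dual form, with numerators that vanish whenever an edge in $\mathcal T$ is cut. For $b=1$ we take $L=1$.

## 4 Tree-level QCD corners

We now construct a kernel for every corner.

### 4.1 Orderings with positive partial sums

A *height* on $B$ is a set of real numbers $h_i$ whose sums $h(T)=\sum_{i\in T}h_i$ vanish only for $T=\varnothing$ and $T=B$. In particular $h(B)=0$. Let $W_h$ be the set of words whose prefixes all have positive height.

Each cyclic ordering has exactly one rotation in $W_h$, namely the one that starts just after its lowest partial sum. Hence $|W_h|=(b-1)!$. These sets are known to label bases dual to Lie polynomials [24,25]. We give a short proof of the version we need.

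Suppose $\sigma\notin W_h$. Split it as $\sigma=\sigma'\sigma''$ at its lowest prefix, of height $h_0<0$. Every shorter initial segment of $\sigma'$ has height above $h_0$, and every nonempty initial segment of $\sigma''$ has positive height. So in any shuffle of $\sigma'$ and $\sigma''$ other than $\sigma$, all prefixes lie above $h_0$.

By (T2), the coefficient of $\sigma$ in a single tree is minus a sum of coefficients of words with a higher minimum. Iterating, we reach $W_h$. There is therefore a square integer matrix $E_h$ such that, for every rooted tree $\Gamma$,
$$\langle\Gamma,1\rho\rangle=\sum_{\sigma\in W_h}E_h(\rho|\sigma)\langle\Gamma,\sigma\rangle.\tag{4.1}$$

Let $\beta_h$ be the restriction of $\beta_B(\alpha|\sigma)$ to $\alpha\in W_{-h}$ and $\sigma\in W_h$. Eq. (4.1) and (T3) give $S^{-1}=E_{-h}\,\beta_h\,E_h^{\mathsf T}$. All these matrices are square, so
$$\beta_h^{-1}=E_h^{\mathsf T}\,S\,E_{-h}.\tag{4.2}$$
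This inverse is polynomial in the $s_{ij}$ and independent of the loop momentum.

### 4.2 A partition of unity

We claim that there are finitely many heights $h$ and polynomials $w_h$ with
$$\sum_h w_h=1,\qquad w_h\ \text{ divisible by }\prod_{T\in\mathcal T,\ h(T)>0}Y_T.\tag{4.3}$$

Let $\mathcal U\subset\mathcal T$. Apply Gordan's theorem of the alternative to the indicator vectors of the sets in $\mathcal U$, modulo that of $B$. It gives one of two outcomes.

1. Some $h$ with $h(B)=0$ is negative on all of $\mathcal U$. A small perturbation makes it a height.
2. There are rational $\lambda_T\ge0$, for $T\in\mathcal U$, with $\sum_{T\ni i}\lambda_T=1$ for every $i\in B$. Such a family is called balanced [26].

In the second case the $x_i$ drop out of the weighted sum of (2.2):
$$\sum_{T\in\mathcal U}\lambda_TY_T=\sum_{T\in\mathcal U}\lambda_Ts_T-s_B=-\Delta,\qquad \Delta=\sum_{i<j}\Big(\sum_{T\ni i,\ T\not\ni j}\lambda_T\Big)s_{ij}.\tag{4.4}$$
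Every $T$ is nonempty and proper, so some coefficient of $\Delta$ is positive. Thus $\Delta$ has the form (1.1).

Now start from the single term $1$. Given a term $a\prod_{T\in\mathcal H}Y_T$, with $a$ independent of the $x_i$, apply the alternative to $\mathcal U=\mathcal T\setminus\mathcal H$.

- In case 1, add the term to $w_h$. Every $T\in\mathcal T$ of positive height lies in $\mathcal H$, as required.
- In case 2, multiply the term by $1=-\sum\lambda_TY_T/\Delta$. This splits it into terms with strictly larger $\mathcal H$.

Case 1 holds when $\mathcal U$ is empty, so the process ends. This proves (4.3), with weights of degree at most $2^b-2$.

### 4.3 Plain and through corners

For these corners, every rooted binary tree on $B$ gives a QCD graph with no spine edge. Words $\alpha\in W_{-h}$ and $\sigma\in W_h$ have no common prefix, so only these graphs contribute:
$$m(\alpha|\sigma)=\beta_h(\alpha|\sigma).\tag{4.5}$$
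By (4.2) the $M_\sigma$ with $\sigma\in W_h$ are independent, and by (T1) they are a basis of $\mathcal V_B$. Let $G_h$ be $\beta_h^{-1}$, extended by zero to all other words. For every height we then have
$$R=\sum_\sigma(G_hR)(\sigma)\,M_\sigma\qquad\text{for all }R\in\mathcal V_B.\tag{4.6}$$

We define the kernel by
$$\boxed{\,L(\sigma|\alpha)=\frac1{P_\sigma}\sum_h w_h\,G_h(\sigma|\alpha).\,}\tag{4.7}$$
If $G_h(\sigma|\alpha)\neq0$, all prefixes of $\sigma$ have positive height, so $P_\sigma$ divides $w_h$. Hence $L$ is polynomial. Eq. (3.4) follows from (4.6) and $\sum_hw_h=1$.

### 4.4 Four- and five-point examples

For a plain corner with $b=2$ we have $Y_1+Y_2=-s_{12}$. Both signs of height give $\beta_h^{-1}=-s_{12}$, with weights $-Y_1/s_{12}$ and $-Y_2/s_{12}$. Thus
$$(LR)(12)=R(21),\qquad (LR)(21)=R(12).\tag{4.8}$$
This is easy to check. The four-point amplitude relation gives $R(12)=Y_2z$ and $R(21)=Y_1z$ for some $z$. Both numerators in (3.4) then equal $Y_1Y_2z$. The commutator graph vanishes, and the other two graphs return $R$.

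For $b=3$, each $W_h$ consists of the two words with a given first letter, or the two with a given last letter. Let $u_T=Y_T/(Y_T+Y_{B\setminus T})$, whose denominator is external by (2.3). Suitable weights are
$$w_1^{\rm first}=u_{12}u_{13}\Big(u_1-\frac{u_{23}Y_1}{s_{123}}\Big),\qquad w_3^{\rm last}=u_1u_2\Big(u_{12}-\frac{u_3Y_{12}}{s_{123}}\Big),\tag{4.9}$$
and their relabelings. Since $Y_1+Y_2+Y_3=Y_{12}+Y_{13}+Y_{23}=-s_{123}$, the six weights sum to $(u_1+u_{23})(u_2+u_{13})(u_3+u_{12})=1$. The kernel is
$$\begin{aligned}Y_1Y_{12}\,(LR)(123)={}&w_1^{\rm first}s_{12}\big[(s_{13}+s_{23})R(321)+s_{13}R(231)\big]\\&+w_3^{\rm last}s_{23}\big[(s_{12}+s_{13})R(321)+s_{13}R(312)\big].\end{aligned}\tag{4.10}$$
The obstruction of ref. [17] occurs on the six-gluon cut with one corner of this type. Eq. (4.10) supplies the correction that no local term can.

### 4.5 Exchange corners

Here every graph has a gluon edge on its spine, so (4.5) must be replaced. Fix a height $h$. Let $U_h$ be the set of words in which $q$ precedes $q'$ and all prefixes in $\mathcal T$ have positive height. Let $\mu$ be the matrix $m(\alpha|\sigma)$ with $\alpha\in U_{-h}$ and $\sigma\in U_h$. We show that $\mu$ has a polynomial inverse.

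*Size.* For $\sigma\in U_h$, let $T_\sigma$ be its gluon prefix of least $h$. For $\alpha\in U_{-h}$, let $T_\alpha$ be its gluon prefix of greatest $h$. These are unique, since the prefixes of one word have distinct heights.

Given a gluon edge $T$, define heights $h'$ on $T$ and $h''$ on $B\setminus T$ by changing only
$$h'_q=h_q-h(T),\qquad h''_{q'}=h_{q'}+h(T).\tag{4.11}$$
The words $\sigma\in U_h$ with $T_\sigma=T$ are exactly the products $\sigma'\sigma''$ with $\sigma'\in W_{h'}$ and $\sigma''\in W_{h''}$. Indeed, these conditions say that the quark prefixes of $\sigma$ have positive height and its other gluon prefixes lie above $h(T)$. Likewise, the words with $T_\alpha=T$ are products from $W_{-h'}$ and $W_{-h''}$.

Each $T$ therefore labels $\nu_T=(|T|-1)!\,(b-|T|-1)!$ rows and as many columns. The size of $\mu$ is
$$\sum_T\nu_T=\sum_{j=0}^{b-2}\binom{b-2}{j}\,j!\,(b-2-j)!=(b-1)!\,.\tag{4.12}$$

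*Determinant.* The words $\alpha$ and $\sigma$ share no quark prefix, so the loop poles of $\mu$ lie only on gluon edges. A nonzero entry needs a common gluon prefix $T$, which satisfies
$$h(T_\sigma)\le h(T)\le h(T_\alpha).$$
If the outer two heights agree, then $T_\sigma=T=T_\alpha$. Ordering the gluon edges by height thus makes $\mu$ block triangular.

In the diagonal block labeled by $T$, only graphs with the single spine edge $T$ contribute. That block is $\beta_{h'}\otimes\beta_{h''}/Y_T$. By (4.2),
$$\frac1{\det\mu}=(\text{nonzero polynomial in the }s_{ij})\times\prod_TY_T^{\nu_T}.\tag{4.13}$$

*Inverse.* At $Y_T=0$, the residue of every $M_\sigma$ lies in $\mathcal V_T\cdot\mathcal V_{B\setminus T}$. Both factors belong to plain corners, so this space has dimension at most $\nu_T$. The residue of $\mu$ therefore has rank at most $\nu_T$, and no minor of $\mu$ has a pole of order above $\nu_T$. By (4.13) and Cramer's rule, $G_h=\mu^{-1}$ is polynomial.

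*Kernel.* Extend $G_h$ by zero as before. Eq. (4.6) holds by (T1) and (4.12). Also $P_\sigma$ divides $w_h$ for $\sigma\in U_h$. So (4.7) is again polynomial and satisfies (3.4).

To obtain (3.5), take the residue of $G_h\mu=1$ at $Y_T=0$. It shows that $G_h$ annihilates the residue of each column there. The columns with $T_\sigma=T$ have residues $M_{\sigma'}\cdot M_{\sigma''}$, and these span $\mathcal V_T\cdot\mathcal V_{B\setminus T}$ by Section 4.3. Thus each $G_h$ satisfies (3.5), and so does $L$.

The simplest case is $B=\{q,q'\}$, where $\mu=1/Y_q$ and $L=Y_q$.

### 4.6 The mixed five-point corner

Take the incoming cut leg to be the quark; the other case is its mirror image. The five graphs are as follows.

| Graph | $d_\Gamma$ |
|---|---|
| $[Q,\bar Q]\,q$ | $s_{Q\bar Q}Y_{Q\bar Q}$ |
| $q\,[Q,\bar Q]$ | $s_{Q\bar Q}Y_q$ |
| $q\,Q\,\bar Q$ | $Y_qY_{qQ}$ |
| $q\,\bar Q\,Q$ | $Y_qY_{q\bar Q}$ |
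| $[[Q,\bar Q],q]$ | $s_{Q\bar Q}s_B$ |

Consider $R=a_1Y_{Q\bar Q}M_{Q\bar Qq}+a_2Y_qY_{qQ}M_{qQ\bar Q}$, and let $z$ be the coefficient of the last graph in it. Then
$$R(Q\bar Qq)=\frac{a_1}{s_{Q\bar Q}}+z,\qquad R(qQ\bar Q)=a_2+\frac{a_2Y_{qQ}}{s_{Q\bar Q}}-z,\qquad R(q\bar QQ)=z-\frac{a_2Y_{qQ}}{s_{Q\bar Q}}.$$
These equations give
$$a_2=R(qQ\bar Q)+R(q\bar QQ),\qquad a_1=s_{Q\bar Q}\big[R(Q\bar Qq)-R(q\bar QQ)\big]-Y_{qQ}\,a_2.\tag{4.14}$$
So the two $M$'s are independent, and they span $\mathcal V_B$ by (T1). A kernel is given by $(LR)(Q\bar Qq)=a_1$ and $(LR)(qQ\bar Q)=a_2$, with all other components zero.

## 5 One-loop QCD amplitudes

### 5.1 Correcting a single cut

Given trial polynomials $N_\sigma$, define the mismatch
$$R_F=C_F^{\rm QCD}-C_F[n].\tag{5.1}$$
We call $F$ *matched* if $R_F=0$. By (2.6), (3.2) and (T1), $R_F$ lies in $\mathcal V_{B_1}\otimes\cdots\otimes\mathcal V_{B_r}$. By (2.5), its residues are the mismatches of the finer cuts.

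Suppose that $F\cup T$ is matched for every $T$ in the set $\mathcal T$ of every corner. Put
$$X_F=(L_1\otimes\cdots\otimes L_r)\,R_F.\tag{5.2}$$
The only remaining poles of $R_F$ are on gluon edges of exchange corners. In the corner concerned, the residue lies in $\mathcal V_T\cdot\mathcal V_{B\setminus T}$, which the kernel annihilates by (3.5). So $X_F$ has no poles in the loop variables and is polynomial.

Extend $X_F$ off the cut as any polynomial, and add to the basis numerators
$$\boxed{\,\delta N_{\sigma_1\cdots\sigma_r}=P_{\sigma_1}\cdots P_{\sigma_r}\;X_F(\sigma_1,\dots,\sigma_r).\,}\tag{5.3}$$
Each factor of $P_{\sigma_a}$ now stands for the off-shell inverse propagator of the corresponding edge of the $n$-gon. The correction has two properties.

**(A)** It matches $F$. This follows from (3.2) and (3.4).

**(B)** It can change a cut $F'$ only if each edge of $F'$ is an edge of $F$ or a gluon edge of an exchange corner of $F$. Any other physical edge of the $n$-gon supplies a factor in (5.3) that vanishes when that edge is cut.

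### 5.2 External gluons with a massive fermionic loop or a gluon loop

In case (i) every corner is plain. Start with $N_\sigma=0$ and apply (5.3) to all cuts in order of decreasing $r$. When a cut is reached, all its proper refinements are matched, so Section 5.1 applies. By (B), its correction leaves the earlier cuts unchanged. All cuts are matched after finitely many steps.

For a quark loop the first step gives, up to normalization and a choice of off-shell extension,
$$\operatorname{tr}\prod_{j=1}^n\big[(\gamma\cdot\epsilon_j)(\gamma\cdot\ell_j+m)\big],\qquad \ell_j=\ell+k_1+\cdots+k_j.\tag{5.4}$$
A cut with $r$ edges then adds a term containing the other $n-r$ inverse propagators of the $n$-gon.

This argument uses only two properties of the theory: its cuts come from a polynomial integrand, and its trees lie in $\mathcal V_B$. It therefore applies equally to external gluons with a scalar loop.

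### 5.3 External massive fermionic pairs

In cases (ii) and (iii), a correction on an exchange corner can change cuts through gluon edges. We avoid any conflict by working in two stages.

*First stage.* Treat the cuts whose edges are all quarks, in order of decreasing $r$. Their corners are through corners, exchange corners, or plain corners whose external legs are all gluons. In each case $\mathcal T$ consists of quark edges.

Hence every cut $F\cup T$ needed in Section 5.1 is an earlier cut of this stage. By (B), the correction for $F$ changes no other first-stage cut with $r$ or more edges. At the end, all first-stage cuts are matched.

*Second stage.* Treat the cuts with at least one gluon edge, again in order of decreasing $r$. If $F$ refines a first-stage cut, then $R_F$ is an iterated residue of zero, and we add nothing.

Otherwise $F$ has no exchange corner. Such a corner would have $2\le b\le n-2$, so its two quark cut legs would by themselves form a first-stage cut. Every $F\cup T$ is an earlier second-stage cut, so Section 5.1 applies. By (B), the correction changes only cuts that $F$ refines. None of these belongs to the first stage, and all except $F$ itself have fewer edges.

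All cuts are now matched.

### 5.4 Graph symmetries and four-dimensional kinematics

Consider the finite group generated by relabelings of like legs, reversal of the loop direction, and reversal of quark arrows. The last of these is the reordering operation of ref. [8]. This group preserves the Jacobi-like relations, the cut equations and the class (1.1).

The relations are linear in the numerators and the cut equations are affine. The group average of our solution is therefore again a solution. It is independent of the loop direction and respects all graph symmetries. This completes the proof of the main result.

No factor $\Delta$ vanishes identically in four dimensions. Take the legs of $B$ to be non-collinear incoming particles, with enough energy to produce the remaining two or more legs. Then every $s_{ij}$ in (1.1) is positive. The numerators can therefore be evaluated at generic four-dimensional external kinematics for every $n$.

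### 5.5 Double copy

Let $n$ and $\tilde n$ be two solutions, and replace $c_\Gamma$ by $\tilde n_\Gamma$ in (2.1). The result has ordinary propagators and is polynomial in $\ell$ graph by graph. We check its cuts.

Since $\tilde n$ is color-dual, the replacement is a well-defined linear map on $\mathcal C_{B_1}\otimes\cdots\otimes\mathcal C_{B_r}$. Apply it to $C_F[n]=C_F^{\rm QCD}$, using (T1) to write each tree as $\sum_\sigma N^{\rm tree}(\sigma)M_\sigma$. The map sends $M_{\sigma_1}\otimes\cdots\otimes M_{\sigma_r}$ to the corresponding ordered cut of the second copy. The new cut is thus
$$\sum_{\text{states of both copies}}\ \prod_{a=1}^r\Big(\sum_{\sigma_a}N_a^{\rm tree}(\sigma_a)\,\tilde A_a^{\rm tree}(\sigma_a)\Big).\tag{5.5}$$
Each factor is a tree-level double copy. The integrand therefore has the cuts of the double-copy theory, in which a graviton, dilaton and two-form couple to massive matter [8,27].

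## 6 Summary and conclusion

We have shown that the tree-level amplitude relations imply the one-loop duality for QCD amplitudes with at most one external quark pair and any number of gluons, and for all amplitudes through five partons. The numerators are built by the kernels of Section 4 and the recursion (5.3). Together with ref. [17], this settles the existence question for dimension-independent one-loop gluon numerators. They cannot always be local, but they can always be polynomial in the loop momentum.

The construction has limits. It does not preserve Feynman power counting, and we do not claim that the poles (1.1) are minimal. At four points the local numerators of ref. [8] are simpler. For massive quarks, tadpoles and external bubbles must still be fixed by other means [2].

Amplitudes with two quark pairs and more gluons, or with more pairs, contain corners with three or more quark lines. For such trees, polynomiality of the KLT kernel was only conjectured in ref. [7], and we have not treated them. At two loops, the Jacobi-like relations no longer leave the basis numerators free, and local numerators already meet an obstruction at four points [28]. Whether external poles can remove that obstruction is a natural next question.
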